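\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aset}{\mathbb{A}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\rc}[1]{C^{*}_{r}(#1)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\stat}[2]{\medskip{\sc #1.}\quad{\it #2}\par\smallskip}
\newcommand{\pf}{{\sc Proof}\quad}
\newcommand{\done}{\hfill$\square$\par\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\footnotesize Mathematical Analysis/\textit{Analyse Math\'ematique}}

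\vspace*{1cm}

\noindent{\LARGE\bfseries Weighted chains and the Baum--Connes\\[4pt] conjecture for reductive adelic groups}

\bigskip

\begin{list}{}{\leftmargin 2cm\rightmargin 1.5cm\labelwidth 2cm}
\item[{\bf Abstract.}] {\small We prove directly that the adelic points of a reductive group over a global field satisfy the Baum--Connes conjecture. Earlier proofs rest on Lafforgue's Banach $KK$-theory. We replace it by an index computation on a weighted chain complex.}

\item[]{\bf\emph{Cha\^{\i}nes \`a poids et conjecture de Baum--Connes pour les groupes r\'eductifs ad\'eliques}}

\item[{\bf R\'esum\'e.}] {\small\it Nous montrons directement que les points ad\'eliques d'un groupe r\'eductif sur un corps global v\'erifient la conjecture de Baum--Connes. Un calcul d'indice sur un complexe de cha\^{\i}nes \`a poids remplace la $KK$-th\'eorie banachique de Lafforgue.}
\end{list}

\head{Version fran\c{c}aise abr\'eg\'ee}

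Soit $\Gamma$ le produit d'un groupe compact et d'un nombre fini de groupes r\'eductifs locaux. Soient $G$ l'un de ces derniers et $X$ son immeuble ou son espace sym\'etrique. On conjugue l'op\'erateur de bord de $X$ par $e^{t\rho}$, o\`u $\rho$ est \`a peu pr\`es la distance \`a un point. Le complexe augment\'e est contractile en norme $\ell^1$ pour tout $t>0$, et en norme $\ell^2$ pour $t$ grand. Dans ce dernier cas, le complexe non augment\'e d\'efinit une classe $x_t\in KK_G(\Cset,\Cset)$.

\stat{Th\'eor\`eme 1}{Tout \'el\'ement de $K_0(\rc\Gamma)$ est fix\'e par $x_t$ pour $t$ assez grand.}

\stat{Th\'eor\`eme 2}{L'\'el\'ement $\gamma$ de $G$ agit par l'identit\'e sur $K_*(\rc\Gamma)$.}

Pour passer aux ad\`eles, on remarque qu'une action propre et cocompacte d'une r\'eunion croissante de sous-groupes ouverts est induite de l'un d'eux. On retrouve ainsi le r\'esultat de Baum, Millington et Plymen.

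\stat{Th\'eor\`eme 3}{Pour tout groupe r\'eductif $\bG$ sur un corps global, l'application d'assemblage de $\bG(\Aset)$ est bijective.}

\head{1. Introduction}

Take a reductive group $\bG$ over a global field with adele ring $\Aset$. Baum, Millington and Plymen \cite{BMP1} proved that the assembly map
\[\mu:K_*^{\rm top}(\bG(\Aset))\longrightarrow K_*(\rc{\bG(\Aset)})\]
of \cite{BCH} is bijective. The passage from local groups to adeles was later reworked in \cite{BMP2}, \cite{CEO} and \cite{MN}. Along each of these routes the main difficulty lies in a quoted theorem of Lafforgue \cite{L}, proved by means of Banach $KK$-theory. Recent work on lattices \cite{MTY} relies on the same theorem.

We give a proof which does not assume the conjecture for the local groups. The augmented chain complex of a building or symmetric space is contractible, so it has index zero when twisted by a projection $p$ over the group algebra. Conjugate its boundary by $e^{t\rho}$ and increase $t$. On $\ell^1$ chains the index cannot change. For large $t$ it can be read on $\ell^2$ chains, and there its vanishing shows that $[p]$ is in the image of $\mu$.

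The use of $\ell^1$ chains, exponential weights and unconditional norms is Lafforgue's \cite{L,L2}. The simplification comes from three points, which we have not found used in this way before.
\begin{itemize}
\item The index of a complex requires no equivariance of the contraction, so a crude contraction will do.
\item The passage from $\ell^1$ to $\ell^2$ is a comparison of two norms on the same matrix algebras.
\item A concave correction to $\rho$ makes the operator on a building local at infinity.
\end{itemize}
We need no Banach $KK$-theory, bolic spaces, tempered dual, K\"unneth theorem or model of the universal example. The text is longer than \cite{BMP1} because Sections 2--4 replace what is quoted there from \cite{L} and from Wassermann. A reader who prefers to quote the local conjecture needs only Section 5 and its closing remark.

All topological groups below are locally compact, second countable and unimodular. Reductive algebraic groups are connected, as usual, but their groups of real points need not be. A \emph{local reductive group} is the group of points of a reductive group over a local field. Besides standard $K$-theory, elliptic theory and the geometry of buildings, we quote two classical results.

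\smallskip

{\bf (A)} \cite{K,KS,Tu}. A $\gamma$-element of $G$ is a class in $KK_G(\Cset,\Cset)$ which factors through a proper $G$-algebra and becomes $1$ over every proper $G$-space. If one exists, the assembly map with coefficients in any separable $G$-algebra $B$ is injective, and its image is the subgroup of $K_*(B\rtimes_rG)$ fixed by $\gamma$. Every local reductive group has a $\gamma$-element. In the archimedean case it is the product of the classes of radial Clifford multiplication and of $\dd+\dd^*$ on the symmetric space.

\smallskip

{\bf (B)} \cite{HC}, \cite[II.1]{Wa}. A local reductive group has a compact subgroup $K$ and a continuous $K$-bi-invariant function $\Xi>0$ with
\[\Xi(g^{-1})=\Xi(g),\qquad\int_K\Xi(gkg')\,dk=\Xi(g)\Xi(g').\]
The integral of $\Xi^2$ over $\{g:d(o,go)\le R\}$ grows at most polynomially in $R$. Here $o$ is a point of the space $X$ defined next.

\head{2. The chain complex of $X$}

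Let $G$ be a local reductive group and $X$ its symmetric space or extended building \cite{Ti}. Thus $X$ is CAT(0), and $G$ acts isometrically, properly and cocompactly. Fix $o\in X$ and put $|y|=d(o,y)$. The map which moves every point a fixed distance towards $o$, stopping at $o$, is $1$-Lipschitz. By the CAT(0) quadrilateral inequality, $d(o,\cdot)^2-d(go,\cdot)^2$ is $2|go|$-Lipschitz. Dividing by $d(o,\cdot)+d(go,\cdot)$ gives
\begin{equation}\label{osc}
\mathop{\rm osc}_{B(y,R)}\bigl(d(o,\cdot)-d(go,\cdot)\bigr)\le 8R\,|go|/|y|.
\end{equation}
We now define Hilbert spaces $H_j$ of $j$-chains, a boundary $\partial$, a partition of unity $(\chi_a)$ indexed by a uniformly discrete set of points $a\in X$, and a weight $\rho$.

\smallskip

\emph{Buildings.} Take the barycentric subdivision of an invariant decomposition of $X$ into Euclidean polytopes. Each simplex lies in an apartment through $o$, and the simplices can be oriented invariantly. Let $H_j$ be $\ell^2$ of the set of $j$-simplices, $\partial$ the simplicial boundary, and $\chi_a$ the projection onto the simplex with barycentre $a$. Writing $y_v$ for the barycentric coordinates of $y$, put
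\[f(y)=|y|+\kappa\Bigl(1-\sum_vy_v^2\Bigr),\qquad\rho(\sigma)=\max_\sigma f,\]
where $\kappa>0$ is so small that the second term of $f$ is $\frac12$-Lipschitz.

\smallskip

\emph{Symmetric spaces.} Let $H_j$ be the Sobolev space of $j$-forms with norm $\|(1+\Delta)^{j/2}c\|_{L^2}$, and let $\partial=\dd^*$. Choose the $\chi_a$ smooth, supported within a bounded distance of $a$, and with uniformly bounded derivatives of each order. Let $\rho$ be the average of $|\cdot|$ against a smooth invariant probability kernel of small radius.

Differentiating the kernel shows that the derivatives of $\rho$ of positive order are bounded. Those of $\rho-g\rho$ are continuous in $g$ for the supremum norm, and vanish at infinity by (\ref{osc}). The Hessian of $|\cdot|$ is bounded away from $o$, so we may take the radius small enough that the radial derivative of $\rho$ is at least $\frac12$ outside a compact set.

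\smallskip

In both cases $\rho-|\cdot|$ is bounded and $|\rho-g\rho|\le|go|$. The space $H=\bigoplus H_j$ carries a unitary representation $\pi$ of $G$, and $\partial$ is bounded and invariant. The norm of $H$ is equivalent to $(\sum\|\chi_ac\|^2)^{1/2}$. Let $E\subset H$ be the Banach space with norm $\sum\|\chi_ac\|$. On $E$ the representation $\pi$ is uniformly bounded.

Let $\tilde H$ and $\tilde E$ be obtained by adding the trivial representation $\Cset$ in degree $-1$, with $\rho=0$ there. In the augmented complex the boundary of a $0$-chain is its sum or integral $\int c$, and cycles are understood in this sense. We write $T_t=e^{t\rho}Te^{-t\rho}$.

Cycles can be filled uniformly: for each $R$ there is an $R'$ such that the cycles supported in any ball $B(y,R)$ are filled in $B(y,R')$ by a linear map of norm at most $R'$. By cocompactness it suffices to see this for $y=o$. For a building it follows from contractibility. For a symmetric space it is the Poincar\'e lemma with compact supports, whose homotopy operator gains one Sobolev derivative \cite{CM}.

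\stat{Lemma 1}{For every $\eps>0$ the augmented complex has a bounded operator $h$ of degree one and finite propagation such that $\Phi=1-\partial h-h\partial$ satisfies
\[\|\Phi_t\|_{\tilde E}\le\tfrac12\ \ \text{for all }t\ge\eps,\qquad\|\Phi_t\|_{\tilde H}\to0\ \ \text{as }t\to\infty.\]}

\pf Let $y\mapsto y'$ move points a distance $L$ towards $o$. The letter $C$ denotes constants independent of $L$ and $t$. Choose $0$-chains $\delta_y$ of integral $1$ and norm at most $C$, supported in $B(y,C)$.

Define a chain map $\Psi=\sum_a\Psi^a$ by induction on the degree. In degree $0$ put $\Psi^ac=(\int\chi_ac)\,\delta_{a'}$. In positive degrees let $\Psi^ac$ be the filling near $a'$ of the cycle $\Psi\partial\chi_ac$. Because $y\mapsto y'$ is $1$-Lipschitz, induction shows that $\Psi^ac$ is supported in $B(a',C)$ and has norm at most $C\|\chi_ac\|$. It also shows that $\Psi^a=0$ in positive degrees if $|a|\le L-C$, since in degree one the cycle to be filled is then $(\int\partial\chi_ac)\,\delta_o=0$.

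In the same way let $hc$ be the sum over $a$ of the fillings near $a$ of the cycles $(1-\Psi-h\partial)\chi_ac$, omitting $h\partial$ in degree $0$. Here the bounds may depend on $L$. Then $\partial h+h\partial=1-\Psi$ on the unaugmented complex. Finally put $h(1)=\delta_o$ in degree $-1$.

Now $\Phi$ vanishes in degree $-1$, equals $\Psi$ in positive degrees, and sends a $0$-chain $c$ to $\sum_a(\int\chi_ac)(\delta_{a'}-\delta_o)$. Its $a$-th term is therefore zero if $|a|\le L-C$. Otherwise that term is supported in $B(a',C)\cup B(o,C)$, where $\rho\le|a|-L+C$. Hence
\[\|\Phi_t\|_{\tilde E}\le Ce^{-t(L-C)};\]
the powers of $t$ arising from Sobolev norms are absorbed in $e^{Ct}$. A large $L$ gives the first assertion.

For this $L$ the balls $B(a',C)$ have bounded overlap, so the terms supported in them contribute $O(e^{-t(L-C)})$ to the norm on $\tilde H$. The terms in $\delta_o$ contribute at most $C(\sum_{|a|>L}e^{-2t(|a|-C)})^{1/2}$. This tends to zero because $X$ has at most exponential growth.\done

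For a building we need a little more. Let $m(\sigma)$ be a point of $\sigma$ at which $f$ is largest.

\stat{Lemma 2}{Let $X$ be a building. There is a $\beta>0$ such that, for all but finitely many simplices $\sigma$ and all faces $\tau$ of $\sigma$,
\begin{equation}\label{gap}
\rho(\sigma)-\rho(\tau)\ge\beta\,d(m(\sigma),m(\tau))^2.
\end{equation}
As $\sigma\to\infty$ we have $d(m(g\sigma),gm(\sigma))\to0$, locally uniformly in $g$. In Lemma 1 we can arrange that $\rho\le\rho(\sigma)$ on the support of $h\sigma$, for all but finitely many $\sigma$.}

\pf In an apartment through $o$ the Hessian of $|y|$ is at most $1/|y|$. So $f$ is uniformly strictly concave on distant simplices, and
\[f(y)\le\rho(\sigma)-\beta\,d(y,m(\sigma))^2\qquad(y\in\sigma).\]
This gives (\ref{gap}). It also gives the second assertion, because $gm(\sigma)$ maximizes $gf$ on $g\sigma$, and the oscillation of $f-gf$ there tends to zero by (\ref{osc}).

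For the last assertion we construct $h$ again, degree by degree. Let $\sigma$ be distant, $r=\rho(\sigma)$, and let $X_r$ be the subcomplex of simplices with $\rho\le r$. By induction the cycle $z=\sigma-\Psi\sigma-h\partial\sigma$ lies in $X_r\cap B(y,R)$, with $y\in\sigma$ and $R$ independent of $\sigma$.

Move $z$ a distance $6R$ towards $o$. On the way $f$ decreases at rate at least $\frac12$. As $f$ is $\frac32$-Lipschitz, $z$ arrives in a ball of radius $R$ on which $f\le r$, and there it can be coned off. Thus $z$ bounds in $Y\cap\{f\le r\}$, where $Y$ is the union of the simplices meeting $B(y,7R)$.

This set retracts onto $Y\cap X_r$. Indeed, treat the simplices of $Y$ with $\rho>r$ in order of decreasing dimension, and in each one project radially to the boundary from an interior point where $f>r$. By concavity these projections preserve the condition $f\le r$. So $z$ has a filling $h\sigma$ in $Y\cap X_r$. That complex has a bounded number of simplices, so the filling can be chosen with bounded norm.\done

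\head{3. K-theory}

Let $\Gamma$ be a product of finitely many local reductive groups, a compact group and a real vector group. Suppose that $G$ is one of the reductive factors, and let $\Gamma$ act on $X$ through $G$. Put $A=\rc\Gamma$. The ring $KK_G(\Cset,\Cset)$ acts on $K_*(A)$ by pullback and descent.

Let $\ell$ be the sum of the lengths $|go|$ on the reductive factors and a norm on the vector group. With $\lambda$ the regular representation, let $\cA_\eps$ be the Banach algebra completion of $C_c(\Gamma)$ for the norm
\[\|\varphi\|_\eps=\|\lambda(e^{\eps\ell}|\varphi|)\|.\]
A superscript $+$ means that a unit is adjoined. The next proof combines the rapid decay argument of Herz and Cowling (see \cite{CPS}) with a spectral radius estimate of the kind used in \cite{L,MTY}.

\stat{Lemma 3}{Every projection in $M_N(A^+)$ is equivalent to one coming from an idempotent in $M_N(\cA_\eps^+)$, for some $\eps>0$.}

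\pf Statement (B) holds for $\Gamma$ by taking products, with $\Xi=1$ on the compact and vector factors. Let $\varphi^\sharp(g)$ be the quadratic mean of $\varphi$ over $KgK$, so that $\|\varphi^\sharp\|_{L^2}=\|\varphi\|_{L^2}$. In
\[\langle\varphi*\xi,\eta\rangle=\iint\varphi(g)\,\xi(g')\,\overline{\eta(gg')}\,dg\,dg'\]
replace $(g,g')$ by $(k_1gk_2^{-1},k_2g'k_3)$ and average over $K^3$. The average is the trace of a product of three Hilbert--Schmidt operators on $L^2(K)$, whence $|\langle\varphi*\xi,\eta\rangle|\le\langle\varphi^\sharp*\xi^\sharp,\eta^\sharp\rangle$.

By (B), convolution by $\varphi^\sharp$ and its adjoint both multiply $\Xi$ by $\int\varphi^\sharp\Xi$. For $\varphi$ supported in $\{\ell\le R\}$, Schur's test now gives
\[\|\lambda(|\varphi|)\|\le\int\varphi^\sharp\,\Xi\le C(1+R)^M\|\varphi\|_{L^2}.\]

Approximate the given projection closely by a self-adjoint $w\in M_N(C_c(\Gamma)^+)$ with the same scalar part. Then $q=w-w^2$ has operator norm at most $\frac18$ and is supported in some set $\{\ell\le R\}$. Since $\|q^n\|_{L^2}\le8^{1-n}\|q\|_{L^2}$,
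\[\|q^n\|_\eps\le C\,e^{\eps nR}(1+nR)^M\,8^{-n}.\]
If $e^{\eps R}<2$, the binomial series for $\frac12+(w-\frac12)(1-4q)^{-1/2}$ converges in $M_N(\cA_\eps^+)$. Its sum is the required idempotent.\done

We next define the index of a complex. Let $\cR$ be a unital Banach algebra, graded by finitely many orthogonal idempotents with sum $1$, and let $\cJ$ be a closed ideal. Let $p$ be an idempotent of degree $0$, and let $\partial,b$ have degrees $-1,1$. Assume that
\begin{equation}\label{rel}
\partial^2=0,\qquad\partial b+b\partial=1,\qquad p\partial=\partial p\qquad\text{modulo }\cJ.
\end{equation}
We do not ask $b$ to commute with $p$. Modulo $\cJ$, the elements $\partial'=p\partial p$ and $b'=pbp$ satisfy $\partial'^2=0$ and $\partial'b'+b'\partial'=p$. It follows that $\partial'$ commutes with $b'^2$ and that $(\partial'+b'\partial'b')^2=p$ modulo $\cJ$. This odd element identifies the even and odd parts of $p$ over $\cR/\cJ$, and so defines
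\[\Ind(p,\partial)\in K_0(\cR,\cJ)=K_0(\cJ).\]

The index is natural and invariant under norm continuous deformations. It does not depend on $b$, since the choices form a convex set. It vanishes if the relations (\ref{rel}) hold exactly. In a $C^*$-algebra with $p=p^*$ we may take $b=\partial^*(\partial\partial^*+\partial^*\partial)^{-1}$ modulo $\cJ$, and we obtain the usual index of $p(\partial+\partial^*)p$.

Call an operator $T$ \emph{almost invariant} if $gTg^{-1}-T$ is compact and norm continuous in $g$. An odd, self-adjoint, almost invariant Fredholm operator $D$ has a class in $KK_G(\Cset,\Cset)$. It is the class of $\nu(D)$, where $\nu$ is odd, continuous and equal to the sign function on the essential spectrum.

\stat{Theorem 1}{For large $t$ the operator $\partial_t+\partial_t^*$ on $H$ defines a class $x_t\in KK_G(\Cset,\Cset)$. Each $\alpha\in K_0(\rc\Gamma)$ satisfies $x_t\alpha=\alpha$ for all sufficiently large $t$.}

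\pf Take $p$ and $\eps$ as in Lemma 3, and then $h$ as in Lemma 1. Since $\Phi$ commutes with $\partial$, the operator $h_t(1-\Phi_t)^{-1}$ is a contraction for $\partial_t$. It is bounded on $\tilde E$ and norm continuous for $t\ge\eps$, and is bounded on $\tilde H$ for large $t$. In particular $\partial_t+\partial_t^*$ is then Fredholm on $H$.

Let $\cL$ be the algebra of operators bounded on both $\tilde H$ and $\tilde E$, and $\cF$ its ideal of finite rank operators. Form the convolution algebra of sums $T+\varphi$, where $T\in\cL$ is a point mass at the identity and $\varphi:\Gamma\to\cL$ has compact support, is strongly continuous on $\tilde E$, and is $*$-strongly continuous on $\tilde H$. Complete it for the norm
\[\|T\|+\bigl\|\lambda\bigl(g\mapsto\|\varphi(g)\|\bigr)\bigr\|.\]
Using the operator norm of $\tilde E$ we get a Banach algebra $\cR_1$. Using the larger of the two operator norms we get a Banach algebra $\cR_2$. The closure $\cJ_i$ of $\cF\otimes C_c(\Gamma)^+$ is an ideal in $\cR_i$. There are continuous homomorphisms
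\[\cR_1\longleftarrow\cR_2\longrightarrow M(\cK(\tilde H)\otimes A^+),\]
the second given by $\varphi\mapsto\int\varphi(g)\otimes\lambda(g)\,dg$. They send $\cJ_2$ into $\cJ_1$ and $\cK(\tilde H)\otimes A^+$.

Both $\cJ_i$ are closures of the directed union of the matrix algebras ${\rm End}(V)\otimes\cA_0^+$, where $V\subset\tilde E$ is finite dimensional and operators are extended by zero on $V^\perp$. By continuity of $K$-theory,
\begin{equation}\label{same}
K_0(\cJ_2)\longrightarrow K_0(\cJ_1)\quad\text{is an isomorphism.}
\end{equation}

For $0\le s\le\eps$ the representation $\pi_s(g)=e^{s\rho}\pi(g)e^{-s\rho}=e^{s(\rho-g\rho)}\pi(g)$ has norm at most $Ce^{s\ell(g)}$ on both spaces. So $\varphi\mapsto\varphi\pi_s$ extends to $\cA_\eps^+$, and carries $p$ to a continuous path of idempotents $p_s\in M_N(\cR_2)$.

The operator $\pi_s(g)\partial_t\pi_s(g)^{-1}$ is the conjugate of $\partial_t$ by $e^{(s-t)(\rho-g\rho)}$. It equals $\partial_t$ when $s=t$. In general, leaving aside the augmentation, the difference lies in the closure of $\cF$ for both norms and is continuous in $g$. For a building this holds because the difference has finite propagation and its entries vanish at infinity, by (\ref{osc}). For a symmetric space the difference is contraction with $(s-t)\,\dd(\rho-g\rho)$, mapping $H_j$ to $H_{j-1}$, and Rellich's lemma applies. The case $s=0$ shows that $\partial_t$ is almost invariant, so $x_t$ is defined.

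The augmentation $c\mapsto\int e^{-t\rho}c$ lies in the closure of $\cF$ on $\tilde E$ for every $t>0$, and in $\cF$ for large $t$. Hence $(p_s,\partial_t)$ satisfies (\ref{rel}) over $\cR_1$ for $t\ge\eps$, and over $\cR_2$ for large $t$. The relations are exact for $s=t=\eps$. Decreasing $s$ and then increasing $t$, we get
\[0=\Ind(p_\eps,\partial_\eps)=\Ind(p_0,\partial_\eps)=\Ind(p_0,\partial_t)\quad\text{in }K_0(\cJ_1).\]

For large $t$ the last index vanishes in $K_0(\cJ_2)$ by (\ref{same}), and therefore in $K_0(\cK(\tilde H)\otimes A^+)$. There it is the index of $(\partial_t+\partial_t^*)\otimes1$ compressed by $(\pi\otimes\lambda)(p)$. Writing $\alpha$ as a difference of two projections, we see from the definition of descent that the class of $(\tilde H,\partial_t+\partial_t^*)$ annihilates $\alpha$. That class is $x_t-1$, since the augmentation has rank one and the added summand $\Cset$ is odd.\done

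\head{4. The element $\gamma$}

\stat{Lemma 4}{If $X$ is a symmetric space, then $x_t=\gamma$ for large $t$.}

\pf Let $\cl(\xi)$ be the sum of exterior and interior multiplication by $\xi$, and put $\cD_r=\dd+\dd^*+r\cl(\dd\rho)$ on $L^2$ forms. Thus $\cD_t$ is Witten's operator, the sum of $\partial_t$ and its $L^2$ adjoint. Put $\Lambda_r=(1+\cD_r^2)^{1/2}$, and let $U_r$ act as $\Lambda_r^j$ on $j$-forms. By elliptic regularity $U_r:H\to L^2$ is invertible, and $U_0$ is an invariant unitary.

The $U_r$ are norm continuous in $r$ and almost invariant. Indeed, if the zero order term of $\cD_r$ is changed, then $\Lambda=\Lambda_r$ becomes $\Lambda'$, where $\Lambda'-\Lambda$ is a constant multiple of
\[\int_0^\infty z^2(\Lambda'^2+z^2)^{-1}(\Lambda'^2-\Lambda^2)(\Lambda^2+z^2)^{-1}\,dz.\]
As $\Lambda'^2-\Lambda^2$ has order at most one, this converges in norm from each Sobolev space to the next lower one. The integrand is compact if the change vanishes at infinity with all its derivatives, as $\cl(\dd(\rho-g\rho))$ does.

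So $U_r\partial_tU_r^{-1}$, $0\le r\le t$, is a path of almost invariant Fredholm complexes. It ends at $\partial_t\Lambda_t^{-1}$, because $\partial_t$ commutes with $\cD_t^2$. Hence $x_t$ is the class of $\cD_t\Lambda_t^{-1}$.

We recognize the product in (A) by the Connes--Skandalis criterion \cite[18.4]{Bl}. The connection condition holds because $\cD_t-\dd-\dd^*$ is a bounded endomorphism. For positivity take the radial form $\xi=\dd(1+|y|^2)^{1/2}$. The anticommutator $W$ of $\cD_t$ and $\cl(\xi)$ is $2t\langle\dd\rho,\xi\rangle$ plus a bounded endomorphism independent of $t$. For large $t$ it is positive outside a compact set. The anticommutator of $\cl(\xi)$ with $\cD_t(\cD_t^2+z^2)^{-1}$ is
\[(\cD_t^2+z^2)^{-1}(\cD_tW\cD_t+z^2W)(\cD_t^2+z^2)^{-1},\]
which is therefore positive modulo compacts. Integration over $z>0$ in the Calkin algebra gives the positivity condition.\done

For a building we construct a preimage under assembly instead of comparing with a formula for $\gamma$. This is in the spirit of Nishikawa's direct splitting method \cite{N}.

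\stat{Lemma 5}{Let $X$ be a building and $B$ a separable $C^*$-algebra with trivial action. For large $t$, the element $\gamma$ fixes $x_t\alpha$ for every $\alpha\in K_0(B\otimes\rc G)$.}

\pf We first steepen the weight, replacing $t\rho$ by $t\rho+r\rho^{3/2}$ with $0\le r\le1$. Choose $h$ as in Lemma 2. Outside a finite set of simplices $\partial$, $h$ and $\Psi$ do not increase $\rho$, so the entries of their conjugates decrease in modulus as $r$ grows. Those of $\Psi$ are uniformly small there when $t$ is large. The identity $\partial h+h\partial=1-\Psi$ thus shows that the conjugated complexes form a Fredholm complex over $C[0,1]$.

Let $\tau$ be a face of $\sigma$. Replacing $\rho$ by $g\rho$ changes $\rho(\sigma)$ by $O(1)$ and, by (\ref{osc}), changes $\rho(\sigma)-\rho(\tau)$ by $O(\rho(\sigma)^{-1})$. So it changes $\rho(\sigma)^{3/2}-\rho(\tau)^{3/2}$ by $O(\rho(\sigma)^{-1/2})$. The family is therefore almost invariant, uniformly in $r$. Hence $x_t$ is the class of $Q=\nu(D)$, where $D$ is the sum of the boundary at $r=1$ and its adjoint.

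By (\ref{gap}), the entry of $D$ joining a distant $\sigma$ to $\tau$ has modulus at most
\[\exp\bigl(-\beta\rho(\tau)^{1/2}\,d(m(\sigma),m(\tau))^2\bigr).\]
Any $u\in C_c(X)$ is uniformly continuous, so $\|[D,(gu)\circ m]\|\to0$ as $g\to\infty$ in $G$. Approximating $\nu$ by polynomials, we find that
\begin{equation}\label{loc}
g\longmapsto[Q,(gu)\circ m]\quad\text{belongs to }C_0(G,\cK(H)).
\end{equation}

By split exactness we may suppose $B$ unital. The algebra $\rc G$ has an approximate unit of projections. After passing to matrices over $B$, it is therefore enough to treat $\alpha=[p]$ with $p\in B\otimes\rc G$.

Put $P=(\pi\otimes\lambda)(p)$ on $\cH=L^2(G,H\otimes B)$, and let $G$ act on $\cH$ by right translation. For $s\in\Rset$ let $m_s(\sigma)$ be $m(\sigma)$ when $|s|\le1$ and the barycentre of $\sigma$ when $|s|\ge2$, interpolating affinely. Let $u\in C_0(X)$ act on $C_0(\Rset,\cH)$ by multiplication by $u(g^{-1}m_s(\sigma))$. This representation is covariant. With $\omega$ the grading of $H$, define an invariant self-adjoint operator by
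\[T(s)=P\bigl(s\omega+\sqrt{1-s^2}\,Q\bigr)P+1-P\qquad(|s|\le1),\]
and by $T(s)=T(\pm1)$ for $\pm s\ge1$.

We check that $T$ is an odd cycle for $KK_G(C_0(X),C_0(\Rset)\otimes B)$. Recall that the product of a convolution operator and an element of $C_0(G,\cK(H))$ is compact.
\begin{itemize}
\item The operator $T(s)^2-1$ vanishes for $|s|\ge1$ and lies in $\cK(H)\otimes B\otimes\rc G$. Its product with $u$ is compact because the action on $X$ is proper.
\item The commutator $[P,u]$ is compact, since by Lemma 2 the function
\[(g,\sigma)\longmapsto u(g^{-1}m_s(\sigma))-u(g^{-1}k^{-1}m_s(k\sigma))\]
vanishes at infinity, locally uniformly in $k\in G$. For $|s|\ge2$ this function is zero, and so is $[P,u]$.
\item The operator $Q$ occurs only for $|s|<1$, and there $P[Q,u]$ is compact by (\ref{loc}).
\end{itemize}

Approximating $p$ in $C_c(G,B)$ and $\nu$ by polynomials exhibits $T$ as a norm limit of invariant, properly supported operators which commute with $C_0(X)$ modulo compacts. So $\mu[T]$ is the class of $T$ acting on the $C^*$-module completion of the compactly supported vectors \cite{BCH}. That completion is $C_0(\Rset)\otimes H\otimes B\otimes\rc G$. On it, the formula for $T$ is the usual suspension of the index of $PQP$, which is $x_t[p]$. By (A), $\gamma$ fixes this suspension, and hence fixes $x_t[p]$.\done

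\stat{Theorem 2}{The $\gamma$-element of $G$ acts as the identity on $K_*(\rc\Gamma)$.}

\pf Let $\alpha\in K_0(\rc\Gamma)$. By Theorem 1, $\alpha=x_t\alpha$ for large $t$. So $\gamma\alpha=\alpha$ by Lemma 4, or by Lemma 5 with $B$ the reduced $C^*$-algebra of the other factors of $\Gamma$. For $K_1$ replace $\Gamma$ by $\Gamma\times\Rset$.\done

\head{5. Reductive adelic groups}

In the next two lemmas $\Gamma$ is arbitrary. Their statements are known \cite{CE,BMP1,BMP2}. We include proofs, which need no model of the universal example.

\stat{Lemma 6}{Let $\Gamma'\subset\Gamma$ be an open subgroup and $Y$ a proper cocompact $\Gamma'$-space. Induction $K_*^{\Gamma'}(Y)\to K_*^\Gamma(\Gamma\times_{\Gamma'}Y)$ is surjective. Under assembly it corresponds to the inclusion $\rc{\Gamma'}\subset\rc\Gamma$.}

\pf We use nondegenerate cycles with invariant, properly supported operators. Induction takes the direct sum of the translates of a cycle over $\Gamma/\Gamma'$. Given a cycle over $\Gamma\times_{\Gamma'}Y$ with operator $T$, the operator $\sum_{g\in\Gamma/\Gamma'}1_{gY}T1_{gY}$ is induced. It is a locally compact perturbation of $T$, because $uT(1-1_Y)=[u,T](1-1_Y)$ for $u\in C_c(Y)$. This proves surjectivity.

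The assembly of a cycle over $Y$ is the index of its operator on the completion $\mathcal E$ of the compactly supported vectors for the inner product $g\mapsto\langle\xi,g\eta\rangle$. In the induced cycle this function vanishes off $\Gamma'$ when $\xi,\eta$ lie over $Y$. The module of the induced cycle is therefore $\mathcal E\otimes_{\rc{\Gamma'}}\rc\Gamma$, with the operator acting on the first factor.\done

\stat{Lemma 7}{Suppose that open subgroups $\Gamma_1\subset\Gamma_2\subset\cdots$ exhaust $\Gamma$ and have bijective assembly maps. Then the assembly map of $\Gamma$ is bijective.}

\pf The union of the $\rc{\Gamma_n}$ is dense in $\rc\Gamma$, so $K_*(\rc\Gamma)=\varinjlim K_*(\rc{\Gamma_n})$. Surjectivity now follows from Lemma 6.

Let $Z$ be a proper cocompact $\Gamma$-space, and let $z\in K_*^\Gamma(Z)$ have $\mu(z)=0$. Choose a relatively compact open set $U$ with $\Gamma U=Z$. By properness $\{g:gU\cap U\ne\emptyset\}$ lies in some $\Gamma_n$. The translates of $Y=\Gamma_nU$ by distinct cosets are then disjoint open sets covering $Z$. Thus $Z=\Gamma\times_{\Gamma_n}Y$, and $z$ is induced from a class $y\in K_*^{\Gamma_n}(Y)$.

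The index of $y$ vanishes in the direct limit. After inducing $Y$ and $y$ to a larger $\Gamma_n$, we may suppose that $\mu(y)=0$. By hypothesis $y$ is then killed by an equivariant map to a proper cocompact space $Y'$. So $z$ is killed by $Z\to\Gamma\times_{\Gamma_n}Y'$, and is zero in $K_*^{\rm top}(\Gamma)$.\done

\stat{Theorem 3}{For every reductive group $\bG$ over a global field $F$, the assembly map $\mu:K_*^{\rm top}(\bG(\Aset))\to K_*(\rc{\bG(\Aset)})$ is an isomorphism.}

\pf Exhaust the places of $F$ by increasing finite sets $S_n$ containing the archimedean ones. The open subgroups
\[\Gamma_n=\prod_{v\in S_n}\bG(F_v)\times\prod_{v\notin S_n}\bG(\mathfrak o_v)\]
exhaust $\bG(\Aset)$, and the second product is compact.

The external product of the $\gamma$-elements of the $\bG(F_v)$, $v\in S_n$, is a $\gamma$-element for $\Gamma_n$, as in \cite{BMP1}. Indeed it factors through the tensor product of the proper algebras, and it becomes $1$ over the product of the universal proper spaces. By Theorem 2 each of its factors acts as the identity on $K_*(\rc{\Gamma_n})$. So the assembly map of $\Gamma_n$ is bijective by (A), and Lemma 7 completes the proof.\done

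{\sc Remark.}\quad If the conjecture for the single group $G$ is quoted from \cite{L,CEN}, Theorem 2 follows quickly. The descent of $\gamma$ is then an idempotent in $KK(\rc G,\rc G)$ acting as the identity on $K$-theory. The algebra $\rc G$ is of type I, by Harish-Chandra and Bernstein \cite{Be}. By the universal coefficient theorem \cite[23.10]{Bl} the idempotent is invertible, hence equal to $1$, and it remains $1$ after tensoring with the other factors. This variant is close to the treatment of products in \cite{CEO,MN}. It was not used above.

\end{document}
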